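\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\geq0}}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}
\title{The Complexity of Computing\\ Ehrhart Series of Birkhoff Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n(r)$ be the number of nonnegative integer $n\times n$ matrices with all line sums $r$, so that $\sum_rH_n(r)z^r$ is the Ehrhart series of the Birkhoff polytope. The algorithm of Jiang, Xin, Zhang, and Zhong computes this series in time $2^{\Theta(n\log n)}$. We prove that no algorithm computes it in time polynomial in $n$, unless $\EXP=\NEXP$. More precisely, a quasi-polynomial algorithm exists if and only if every function in $\#\EXP$ is computable in deterministic exponential time. The proof writes a Boolean circuit into the base-$p$ digits of the number of rows and the line sum of a table. We also give an algorithm that runs in time $2^{O(n)}$ using only polynomial space. Both results hold for the World Cup problem, in which the diagonal entries vanish.
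\end{abstract}

\noindent\textbf{Keywords.} Birkhoff polytope; Ehrhart series; constant term; finite field; Cartier operator; counting complexity.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 05A15; Secondary 52B20, 68Q17.

\section{Introduction}

Let $\B_n$ be the polytope of doubly stochastic $n\times n$ matrices. The lattice points of $r\B_n$ are the semimagic squares of line sum $r$, and their number is
\[
 H_n(r)=\#\Bigl\{(a_{ij})\in\N^{n\times n}:\sum_ja_{ij}=r,\ \sum_ia_{ij}=r\Bigr\}.
\]
In 1973, Stanley~\cite{Stanley} and, independently, Ehrhart proved that $H_n$ is a polynomial of degree $(n-1)^2$. The values with $r\leq n^2$ therefore determine the Ehrhart series $\sum_rH_n(r)z^r$, which can be written down with polynomially many bits.

Exact computation has advanced slowly. Chan and Robbins~\cite{CR} reached order $8$ in 1999, and Beck and Pixton~\cite{BP} reached order $9$ in 2003. In 2026, Jiang, Xin, Zhang, and Zhong~\cite{JXZZ} reached order $14$. Their algorithm finds $H_n(r)$ modulo a suitable prime in $O_n(m^{n-5}+m^4)$ field operations, where $m=r+1$. The whole series requires $m$ to be about $n^2/2$, and then the algorithm visits at least $\binom{m-1}{n-5}=2^{\Theta(n\log n)}$ multisets. As they note, their bound is not polynomial in $n$.

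A polynomial bound would be a formula in the sense of Wilf~\cite{Wilf}; see Pak's survey~\cite{Pak}. Garrabrant and Pak~\cite{GP} gave a conditional obstruction to such formulas for certain pattern-avoiding permutations. For tables with arbitrary margins, Dyer, Kannan, and Mount~\cite{DKM} proved $\#\mathsf P$-hardness with binary input. In 2026, Liu and Meng~\cite{LM} and, independently, Panova (see~\cite[Section~1.2]{LM}) proved it with unary input. These reductions store an instance in the list of margins. They do not apply to $H_n(r)$, where all margins are equal.

We prove three results. Here $\EXP$ and $\NEXP$ denote deterministic and nondeterministic time $2^{\ell^{O(1)}}$ on inputs of length $\ell$, and $\#\EXP$ consists of the functions that count accepting paths of $\NEXP$ machines.
\begin{enumerate}
\item The Ehrhart series of $\B_n$ is computable in time $2^{(\log n)^{O(1)}}$ if and only if every function in $\#\EXP$ is computable in deterministic exponential time. In particular, there is no polynomial algorithm unless $\EXP=\NEXP$ (Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard}).
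\item The series is computable in time $2^{O(n)}$ and, simultaneously, space $n^{O(1)}$ (Theorem~\ref{thm:alg}).
\item Both statements hold for the World Cup polytope $\mathcal W_n=\{A\in\B_n:a_{ii}=0\text{ for all }i\}$ of Ekhad and Zeilberger~\cite{EZ} (Theorem~\ref{thm:wc}).
\end{enumerate}

The first is the main result. As in~\cite{BP}, we expand the generating polynomial of each row in partial fractions, so that every row selects one column. Modulo a prime $p$, each base-$p$ digit of the number of rows then gives every column an integer variable. The digits of the row sum impose linear equations on these variables. The obstacle is that the poles of the partial fractions couple different digits. Proposition~\ref{prop:reset} removes this coupling with a single factor $\prod_ix_i^{-\theta}(1-x_i)^{2\theta}$. After that, each column can verify a Boolean circuit, and the poles can be used to force different columns to hold different values.

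Repeating lines $p$ times and using cyclic symmetry is also the starting point of~\cite{LM}, although the congruences there are different. The use of Cartier operators to read coefficients digit by digit is classical; see~\cite{RY}.

Section~\ref{sec:method} develops the encoding. Section~\ref{sec:complexity} proves the lower bound and gives the algorithm. Section~\ref{sec:wc} treats the World Cup problem, and Section~\ref{sec:end} records what remains open.

\section{A constant-term encoding of circuits}\label{sec:method}

Suppose that an oracle returns $H_n(r)$ when given $n$ and $r$ in unary. Call a function of integer parameters \emph{accessible} if, with this oracle, it can be computed in time polynomial in the absolute values of the parameters. An integer with polynomially many bits can be recovered by the Chinese remainder theorem from polynomially many primes. These primes may be taken of polynomial size and above any given polynomial bound.

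For a vector $e$, write $|e|=\sum_ie_i$; its norms are $\|e\|_1$ and $\|e\|_2$. Put $\one=(1,\ldots,1)$.

\subsection{Rectangular tables}

Let $R(a,s;b,t)$ count nonnegative integer $a\times b$ matrices with row sums $s$ and column sums $t$. Define $E(a,s;b,t)$ in the same way, but with row sums \emph{at most} $s$. All four parameters are positive.

\begin{lemma}\label{lem:rect}
The functions $R$ and $E$ are accessible.
\end{lemma}
\begin{proof}
Divide the rows of a matrix into single rows and groups of $p$ rows, where $p$ is prime, and do the same for the columns. Rotating the groups independently is an action of a $p$-group. Modulo $p$, we may therefore count only the fixed matrices. Such a matrix is constant on blocks. It is described by four smaller matrices $X_{00},X_{01},X_{10},X_{11}$, where the index $0$ refers to single lines and $1$ to groups. Row sums count $X_{i0}$ once and $X_{i1}$ with weight $p$. Column sums count $X_{0j}$ once and $X_{1j}$ with weight $p$.

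We may assume $as=bt$, since otherwise $R=0$. For $p>t$ we claim
\begin{equation}\label{eq:HR}
 H_{a+bp}(t+sp)\equiv H_a(t)\,H_b(s)\,R(a,s;b,t)^2\pmod p.
\end{equation}
Take $a$ single lines and $b$ groups in each direction. The row sums of $X_{01}$ are at most $s$. Its column sums are congruent to $t$, hence at least $t$. Since $as=bt$, equality holds throughout. The same applies to the transpose of $X_{10}$. Then $X_{00}$ and $X_{11}$ have line sums $t$ and $s$, which proves~\eqref{eq:HR}. We recover its right-hand side as an integer, divide by $H_a(t)H_b(s)$, and take a square root. Thus $R$ is accessible.

Next, for arbitrary positive $a,b,s,u$ and $p>a(s+u)$, we claim
\begin{equation}\label{eq:RE}
 R\bigl(a+abp,\,u+sp;\,1+bp,\,au+asp\bigr)
 \equiv E(a,s;b,au)\,R(ab,s;b,as)\pmod p.
\end{equation}
Take $a$ single rows and one single column. The row conditions determine the single column, and they require that $X_{01}$ and $X_{11}$ have row sums at most $s$. The column sums of $X_{01}$ are then less than $p$. Hence the conditions on the column groups say that $X_{01}$ and $X_{11}$ have column sums $au$ and $as$. This forces all row sums of $X_{11}$ to equal $s$. The condition on the single column follows from the others. This proves~\eqref{eq:RE}.

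The last factor in~\eqref{eq:RE} is positive and accessible, so $E(a,s;b,t)$ is accessible when $a\mid t$. In general, $k\mapsto E(a,ks;b,kt)$ is zero or the Ehrhart polynomial of a lattice transportation polytope of dimension at most $ab$. We interpolate it at multiples of $a$ and evaluate at $k=1$.
\end{proof}

\subsection{Wall crossing and a periodic filter}

For the rest of this section, let $N=2^J$ with $J\geq1$, and let $x=(x_1,\ldots,x_N)$. We regard $N$ as one of the parameters. The symbol $\CT$ denotes the constant term of the expansion in the region $|x_1|\ll\cdots\ll|x_N|\ll1$. With $h_d$ the complete homogeneous symmetric polynomial, put
\[
 T_s=\sum_{d\geq s}h_d(x),\qquad
 \Pi_{t,\lambda}=\prod_{i=1}^Nx_i^{-t}(1-x_i)^\lambda,\qquad
 K(a,s,t,\lambda)=\CT\,T_s^a\,\Pi_{t,\lambda}.
\]

We use the piecewise polynomiality of flow counts~\cite{Sturmfels,BDV}. Fix a root in a connected acyclic network, and regard the number of nonnegative integer flows as a function of the excesses at the other nodes. Consider the hyperplanes on which a nonempty subset of these excesses sums to zero. On each region of their complement, the count is a polynomial whose degree is at most the cycle rank of the network.

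\begin{lemma}\label{lem:wall}
The function $K(a,s,t,\lambda)$ is accessible for odd $a\geq1$ and $\lambda\in\Z$, provided that
\[
 \kappa:=Nt-as\geq0,\qquad \min(s,t)>2Na^2(a+\kappa).
\]
\end{lemma}
\begin{proof}
The series $T_s^a$ starts in degree $as$, so only the terms of $\Pi_{0,\lambda}$ of degree at most $\kappa$ contribute. Thus $K$ is a polynomial in $\lambda$ of degree at most $\kappa$. It suffices to treat $\lambda=a-n$ with $a\leq n\leq a+\kappa$. Since $h_0+\cdots+h_{y-1}=\Pi_{0,-1}-T_y$,
\begin{equation}\label{eq:IE}
 E(n,y-1;N,t)=\sum_{j=0}^n(-1)^j\binom njK(j,y,t,j-n).
\end{equation}
Let $y$ range over $I=[s,s+\kappa+nN]$. This interval contains $Nt/a$ and has length less than $t/a^2$. The terms with $j>a$ vanish on $I$, because $jy>Nt$. The term $j=a$ vanishes for $y>s+\kappa$.

For $j<a$, the number $K(j,y,t,j-n)$ counts flows in the following network. There are $j$ row nodes of excess $y$, and $N$ column nodes of excess $-t$. Each row node has an arc to each column node. The root has one arc to each row node and $n-j$ arcs to each column node. The cycle rank is $(n-1)N$. A vanishing subset sum of excesses would give $y/t=k/j'$ with $1\leq j'<a$. But $\gcd(a,N)=1$, so
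\[
 \Bigl|\frac{k}{j'}-\frac Na\Bigr|>\frac1{a^2}>\Bigl|\frac yt-\frac Na\Bigr|
 \qquad\text{for all real }y\in I.
\]
Hence the terms with $j<a$ add up to one polynomial on $I$, of degree less than $nN$. We interpolate it from~\eqref{eq:IE} at the last $nN$ integers of $I$. Subtracting it at $y=s$ leaves the term $j=a$.
\end{proof}

Put $g_s=T_s\Pi_{0,1}=1-(h_0+\cdots+h_{s-1})\Pi_{0,1}$. This is a polynomial of degree at most $s+N$.

\begin{proposition}\label{prop:filter}
Let $a\geq0$ be even, let $Q\geq N(a+1)$ be a power of an odd prime $p$, and let $0\leq\lambda<Q$. Let two residues $s_*,t_*$ modulo $Q$ be given. With the oracle, in time $Q^{O(1)}$, we can find positive integers $s\equiv s_*$ and $t\equiv t_*$ and compute, modulo $p$,
\[
 \sum_{c\in\Z^N}[x^{Qc}]\,F,\qquad F=g_s^a\,\Pi_{t,\lambda}.
\]
\end{proposition}
\begin{proof}
Put $\kappa_0=N(a+\lambda+Q)$. Let $s\equiv s_*$ be the least multiple of $N$ in its residue class that exceeds $2N(a+Q)^2(a+Q+\kappa_0)$. Choose $t\equiv t_*$ with
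\[
 N(a+\lambda)<Nt-as\leq\kappa_0.
\]
Lemma~\ref{lem:wall} applies to the left-hand side of
\[
 K(a+Q,\,s,\,t+Qs/N,\,a+\lambda)
 \equiv\CT\,T_s(x_1^Q,\ldots,x_N^Q)\,(x_1\cdots x_N)^{-Qs/N}F\pmod p.
\]
The right-hand side is the sum of $[x^{Qc}]F$ over those $c$ with $|c|\leq0$ and all $c_i\leq s/N$. These restrictions exclude nothing. Indeed, every monomial of $F$ has total degree at most $a(s+N)+N\lambda-Nt<0$. Its exponents are at least $-t$, and so each is at most $Nt\leq(a+1)s\leq Qs/N$.
\end{proof}

Summing the partial-fraction formula $h_d=\sum_ix_i^d\prod_{j\ne i}(1-x_j/x_i)^{-1}$ over $d\geq s$ and applying the multinomial theorem gives
\begin{equation}\label{eq:expand}
 g_s^a=\sum_{\substack{m\in\N^N\\|m|=a}}\binom am x^{sm}G_m,\qquad
 G_m=\prod_i\prod_{j\ne i}\left(\frac{x_i(1-x_j)}{x_i-x_j}\right)^{m_i}.
\end{equation}

\subsection{Removal of the poles}

Let $p>N^2$ be prime. On Laurent polynomials over $\F_p$, the Cartier operator is $U\sum_ec_ex^e=\sum_ec_{pe}x^e$. It extends to $\F_p(x)$ by $U(A/B^p)=(UA)/B$, and it satisfies
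\begin{equation}\label{eq:cartier}
 U(fg^p)=g\,Uf,\qquad \CT Uf=\CT f.
\end{equation}
It is linear and commutes with invertible monomial changes of variables. It is multiplicative on functions of disjoint sets of variables.

Call $f$ \emph{small} if $f=A/B$, where $B$ is a product of $k$ factors $x_i-x_j$, and every monomial $x^e$ of the Laurent polynomial $A$ has $\|e\|_1+k<p$. For a forest $S$ on $\{1,\ldots,N\}$, put
\[
 \omega_S=\prod_{\alpha\in S}\frac1{1-y_\alpha},\qquad
 y_\alpha=x_i/x_j\ \text{ for the edge }\alpha=\{i<j\}.
\]
Let $\mathcal L_b$ be the span of those $\omega_S$ for which every component of $S$ has at most $b$ vertices. In particular, $\mathcal L_1=\F_p$.

Choose a root in each component of $S$. The root variables and the $y_\alpha$ form a system of monomial coordinates. In the monomial $x^e$, the exponent of a root variable is the sum of the $e_i$ over its component. The exponent of $y_\alpha$ is, up to sign, the sum of the $e_i$ over the vertices that $\alpha$ separates from the root.

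\begin{lemma}\label{lem:forest}
If $f$ is small, then $Uf\in\mathcal L_N$.
\end{lemma}
\begin{proof}
For $i<j<l$, repeatedly apply
\[
 \frac1{(x_l-x_i)(x_l-x_j)}=\frac1{x_j-x_i}\left(\frac1{x_l-x_j}-\frac1{x_l-x_i}\right).
\]
This preserves the number of denominator factors and lowers the sum of their larger indices. When the process stops, each index is paired with at most one smaller index. The denominator of each term is then supported on a forest.

In the coordinates of that forest, a term with monomial numerator is a constant times a product of one-variable factors $y^d(1-y)^{-k}$, with $-p<d<p$ and $0\leq k<p$. For the root variables, $k=0$. If $k=0$, the operator $U$ maps the factor to a constant. Otherwise it gives $U\bigl(y^d(1-y)^{p-k}\bigr)/(1-y)$. The exponents inside $U$ lie strictly between $-p$ and $2p$, so this is a linear combination of $1$ and $1/(1-y)$.
\end{proof}

\begin{lemma}\label{lem:halve}
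Let $2\leq b\leq N$ be even and let $\tau=\lfloor p/b\rfloor$. If $\omega\in\mathcal L_b$, then $U(\omega\,\Pi_{\tau,2\tau})\in\mathcal L_{b/2}$.
\end{lemma}
\begin{proof}
Since $p>b^2$, we have $\tau b<p<\tau(b+2)$. By multiplicativity, it suffices to consider one tree $S$ with at most $b$ vertices, and only the variables of that tree. Put $\phi(z)=z^{-\tau}(1-z)^{2\tau}$. Every monomial $x^e$ of $\prod_i\phi(x_i)$ has $\|e\|_1<p$. If $d_\alpha$ is its exponent of $y_\alpha$, then, with brackets denoting indicators,
\[
 U(x^e\omega_S)=\bigl[\,|e|=0\,\bigr]\prod_{\alpha\in S}\left(\frac1{1-y_\alpha}-[\,d_\alpha>0\,]\right).
\]
Expand this product in the $\omega_{S'}$ with $S'\subseteq S$. The coefficient of $\omega_{S'}$ depends only on the sums $e_C=\sum_{i\in C}e_i$ over the components $C$ of $S'$. After summation over $e$, this coefficient is a linear combination of products
\[
 \prod_C[z^{e_C}]\phi(z)^{\#C}\qquad\text{with }\sum_Ce_C=0.
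\]

Suppose that some component $C$ has $k>b/2$ vertices. Then $2\tau k>p$, and
\[
 \phi(z)^k=z^{-\tau k}(1-z^p)(1-z)^{2\tau k-p}\quad\text{over }\F_p.
\]
All exponents in this Laurent polynomial have absolute value at least $p-\tau k$. The other components together contribute at most $\tau(b-k)<p-\tau k$ in absolute value. Hence every product above is zero.
\end{proof}

Let $\langle f\rangle=\sum_{w\in\mathfrak S_N}\CT(wf)$, where $w$ permutes the variables. Define
\[
 q=p^{J+1},\quad V=U^{J+1},\quad
 \tau_j=\Bigl\lfloor\frac{2^jp}N\Bigr\rfloor,\quad
 \theta=\sum_{j=0}^{J-1}\tau_jp^{j+1},\quad
 \gamma=\frac1{N!}\prod_{j=0}^{J-1}\binom{2\tau_j}{\tau_j}^N\in\F_p.
\]
Since $2\tau_j<p$ for $j<J$, we have $\gamma\ne0$ and $2\theta\leq q-p$.

\begin{proposition}\label{prop:reset}
If $f$ is small, then $V(f\,\Pi_{\theta,2\theta})$ is the constant $\gamma\langle f\rangle$.
\end{proposition}
\begin{proof}
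Let $\Psi$ be the composite of the maps $\omega\mapsto U(\omega\,\Pi_{\tau_j,2\tau_j})$, applied in the order $j=0,\ldots,J-1$. By~\eqref{eq:cartier}, the required function is $\Psi(\omega)$ with $\omega=Uf$. It is constant by Lemmas~\ref{lem:forest} and~\ref{lem:halve}. As $\Psi$ commutes with permutations, $N!\,\Psi(\omega)=\Psi(\bar\omega)$, where $\bar\omega=\sum_ww\omega$.

Since $\omega\in\mathcal L_N$, the product of $\bar\omega$ with $\prod_{i<j}(x_i-x_j)$ is an alternating polynomial. Therefore $\bar\omega$ is itself a polynomial. It is homogeneous of degree $0$, so it equals its constant term $\langle\omega\rangle=\langle f\rangle$. Finally, $\Psi(1)=N!\,\gamma$, because $N$ is even.
\end{proof}

\subsection{Programs}

A \emph{program} of length $\rho$ consists of integers $a_j,t_j,\lambda_j$ for $1\leq j\leq\rho$, and $c_{jl}$ for $1\leq l<j\leq\rho$. We require that each $a_j$ is even and that
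\[
 0\leq a_j\leq2N,\qquad 0\leq t_j,\lambda_j<q,\qquad -p\leq c_{jl}\leq p,\qquad p>8N^2\rho.
\]
A \emph{state} is a list $(m^1,\ldots,m^\rho)$ of vectors in $\N^N$ with $|m^j|=a_j$. For a state, put
\[
 e^j=\sum_{l<j}c_{jl}m^l,\qquad f_j=G_{m^j}\,x^{e^j}\,\Pi_{t_j,\lambda_j}.
\]
The program is \emph{scalar} if $Vf_j\in\F_p$ for every state and every $j$. In that case the \emph{weight} of instruction $j$ is $\binom{a_j}{m^j}Vf_j$. The \emph{value} of the program is the sum, over all states, of the product of the weights.

\begin{proposition}\label{prop:program}
With the oracle, the value of a scalar program can be computed in time $q^{O(\rho^3)}$.
\end{proposition}
\begin{proof}
Put $\pi_j=\rho j^2+j$. The differences $\pi_j-\pi_l=(j-l)(\rho(j+l)+1)$ with $l<j$ are distinct: reduction modulo $\rho$ determines $j-l$, and then $j+l$ follows. For $0\leq k\leq\pi_\rho$, let
\[
 (t^{(k)},\lambda^{(k)})=
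 \begin{cases}(t_j,\lambda_j),&k=\pi_j,\\ \bigl((q-1)/2,\,q-1\bigr),&k\notin\{\pi_1,\ldots,\pi_\rho\}.\end{cases}
\]
Apply Proposition~\ref{prop:filter} with $Q=q^{\pi_\rho+1}$ and
\[
 a=\sum_ja_jq^{\pi_j},\qquad s_*=\sum_{l<j}c_{jl}q^{\pi_j-\pi_l},\qquad
 t_*=\sum_kt^{(k)}q^k,\qquad\lambda=\sum_k\lambda^{(k)}q^k.
\]
This is allowed because $N(a+1)\leq3N^2\rho\,q^{\pi_\rho}\leq Q$. We obtain the value at $x=\one$ of the Laurent polynomial $V^{\pi_\rho+1}F$. It remains to show that this is the value of the program.

Expand each factor of $g_s^a=\prod_j(g_s^{a_j})^{q^{\pi_j}}$ by~\eqref{eq:expand}. In characteristic $p$, this writes $F$ as a sum over states. The term of a state is
\begin{equation}\label{eq:term}
 x^{s\mu}\,\Pi_{t,\lambda}\prod_j\binom{a_j}{m^j}G_{m^j}^{\,q^{\pi_j}},
 \qquad \mu=\sum_hq^{\pi_h}m^h.
\end{equation}
Write $s_*\mu=\sum_kq^ke^{(k)}$, where $e^{(k)}$ is the sum of $c_{jl}m^h$ over the triples with $\pi_h+\pi_j-\pi_l=k$. For given $k$ and $h$ there is at most one such pair $(j,l)$. Hence $e^{(\pi_j)}=e^j$, and every entry of every $e^{(k)}$ has absolute value at most $2N\rho p\leq(q-1)/2$.

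Since $s\equiv s_*$ and $t\equiv t_*$ modulo $Q$, the term~\eqref{eq:term} equals
\[
 x^{Qc}\prod_j\binom{a_j}{m^j}\prod_{k=0}^{\pi_\rho}\bigl(f^{(k)}\bigr)^{q^k}
\]
for some $c\in\Z^N$. Here $f^{(\pi_j)}=f_j$, and at all other positions
\[
 f^{(k)}=x^{e^{(k)}}\Pi_{(q-1)/2,\,q-1}=x^{e^{(k)}}\prod_i\ \sum_{d=-(q-1)/2}^{(q-1)/2}x_i^d,
 \qquad\text{so that }Vf^{(k)}=1.
\]
All the $Vf^{(k)}$ are therefore constants. By~\eqref{eq:cartier}, the operator $V^{\pi_\rho+1}$ maps the term to $x^c$ times the product of the weights. Setting $x=\one$ completes the proof.
\end{proof}

\subsection{Four instructions}\label{sec:instr}

Our programs use the following instructions. Coefficients $c_{jl}$ are specified by giving $e^j$.

\smallskip\noindent\emph{Equation.} Take $a_j=\lambda_j=0$ and $t_j\in\{0,1,2\}$. Then $f_j$ is a monomial with exponents strictly between $-q$ and $q$. The weight is $1$ if $e^j=t_j\one$, and $0$ otherwise.

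\smallskip\noindent\emph{Bit test of $m^l$.} Take $a_j=0$, $t_j=\lambda_j=p+1$, and $e^j=\frac{p+1}2m^l$. Again all exponents lie strictly between $-q$ and $q$. Since $(1-z)^{p+1}=1-z-z^p+z^{p+1}$, the weight is $1$ if $m^l\in\{0,2\}^N$, and $0$ otherwise.

\smallskip\noindent\emph{Guess with total $k$,} where $0\leq k\leq N$. Take $a_j=2k$, $e^j=0$, and $(t_j,\lambda_j)=(2N+\theta,\,4N+2\theta)$.

\smallskip\noindent\emph{Permutation test.} Take $a_j=N$, $(t_j,\lambda_j)=(N-1+\theta,\,2\theta)$, and $e^j=\sum_{b=0}^{J-1}2^bm^{l_b}$ for distinct earlier indices $l_b$. It is always followed by the equation $m^j=\one$.

\smallskip
In the last two instructions, $f_j=f\,\Pi_{\theta,2\theta}$ with $f$ small. Indeed, $G_{m^j}$ contributes at most $3a_jN$ to the quantity in the definition of smallness, and the total is at most $8N^2$ for every state. By Proposition~\ref{prop:reset}, every program built from these instructions is scalar.

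\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(a)] There are positive integers $W_0,\ldots,W_N\leq2^{O(N^2\log N)}$, independent of $p$, with the following property. If $m^j\in\{0,2\}^N$, then a guess with total $k$ has weight
\[
 w_k=2^{-k}(2k)!\,\gamma W_k.
\]
\item[(b)] In a permutation test, suppose that $m^j=\one$ and $e^j=2\ell$, where $\ell\in\Z^N$ satisfies
\begin{equation}\label{eq:moments}
 \sum_{i=1}^N\ell_i=\sum_{i=0}^{N-1}i,\qquad \sum_{i=1}^N\ell_i^2=\sum_{i=0}^{N-1}i^2.
\end{equation}
Then the weight is $\eta=(-1)^{\binom N2}N!\,\gamma$ if $\ell$ is a rearrangement of $(0,\ldots,N-1)$, and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In our region of expansion,
\[
 G_m=\prod_{i<j}\frac{(-x_i/x_j)^{m_i}}{(1-x_i/x_j)^{m_i+m_j}}\ \prod_i(1-x_i)^{|m|-m_i}.
\]

(a) Put $W_k=\langle G_m\Pi_{2N,4N}\rangle$, computed over $\Z$, where $m\in\{0,2\}^N$ has $k$ entries equal to $2$. Permuting the variables permutes $m$, so $W_k$ depends only on $k$ and $N$. For every such $m$, the first product is $x^v$ times a series in the ratios $x_i/x_j$ with nonnegative coefficients and leading term $1$. Here $|v|=0$ and $-2N\leq v_i\leq2N$. Only the monomials of total degree $0$ in $\Pi_{2N,4N}\prod_i(1-x_i)^{2k-m_i}$ contribute. Their coefficients have sign $(-1)^{2N^2}=1$, and $x^{-v}$ is among them. Thus $W_k>0$. There are $O(N^2)$ geometric series, each used only up to degree $O(N^2)$, and $O(N^2)$ binomial factors. This gives the upper bound.

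(b) Put $u=2\ell-(N-1)\one$ and $v_i=N+1-2i$. By~\eqref{eq:moments}, $|u|=0$ and $\|u\|_2=\|v\|_2$. By homogeneity, the factors $1-x_i$ contribute only their constant terms to $\CT(G_\one x^u)$. A contribution thus requires $-u=v+\delta$, where $x^\delta$ is a product of ratios $x_i/x_j$ with $i<j$. Since $v$ is strictly decreasing, a nonempty product has $v\cdot\delta>0$, which would give $\|u\|_2>\|v\|_2$. Hence $\CT(G_\one x^u)$ is $(-1)^{\binom N2}$ if $u=-v$, and $0$ otherwise. Now sum over all permutations of $u$.
\end{proof}

\section{Complexity and an exact algorithm}\label{sec:complexity}

\subsection{The lower bound}

Let $N=2^J$. A Boolean circuit with $dJ$ inputs describes the set $\mathcal H\subseteq\{0,\ldots,N-1\}^d$ of tuples it accepts. A \emph{perfect matching} is a set of $N$ members of $\mathcal H$ in which each of the $d$ coordinates takes every value once.

\begin{lemma}\label{lem:match}
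For every $\varphi\in\#\EXP$, an input $I$ can be converted in polynomial time into a circuit with exactly $\varphi(I)$ perfect matchings.
\end{lemma}
\begin{proof}
As in the Cook--Levin theorem, write the computation table of a one-tape machine row by row in binary, recording its choices and padding deterministically. This gives, in polynomial time, an integer $J$, offsets $\delta_2,\ldots,\delta_d$, and a circuit with the following property. The accepting paths correspond bijectively to the maps $\beta:\Z/2^{J-1}\Z\to\{0,1\}$ such that the circuit accepts $(c,\beta(c+\delta_2),\ldots,\beta(c+\delta_d))$ for every position $c$.

Identify $\{0,\ldots,N-1\}$ with the pairs $(c,b)$, where $b$ is a bit. Let $\mathcal H$ consist of all tuples
\[
 \bigl((c,1),(c,b),\ldots,(c,b)\bigr),
\]
together with the tuples $\bigl((c,0),(c+\delta_2,b_2),\ldots,(c+\delta_d,b_d)\bigr)$ for which $(c,b_2,\ldots,b_d)$ is accepted. A perfect matching contains exactly one tuple of each kind for each $c$. The first kind defines $\beta(c)=1-b$. Disjointness then forces $b_i=\beta(c+\delta_i)$ in the second kind. Conversely, every valid $\beta$ gives a perfect matching.
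\end{proof}

\begin{theorem}\label{thm:hard}
Every function in $\#\EXP$ can be computed in deterministic exponential time with an oracle that returns $H_n(r)$ for unary $n$ and $r$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:match}, it suffices to count the perfect matchings of a circuit of size $\sigma\geq dJ$ in time $2^{\sigma^{O(1)}}$. Add gates that compute the binary digits of the squares of the $d$ input numbers. Use only NOT and AND gates, and translate them into linear equations in variables with values $0$ and $1$. A NOT gate is $u+v=1$. An AND gate with inputs $u,v$ and output $w$ is $u+v-2w-z=0$, with a new variable $z$. Acceptance is an equation $u=1$. We obtain a system in $L=\sigma^{O(1)}$ variables whose solutions correspond bijectively to the members of $\mathcal H$.

For a sequence of $N$ solutions, let $k_l$ be the number of them in which variable $l$ equals $1$. For each of the $d$ coordinates, the sum of its $N$ values and the sum of their squares are linear forms in $\mathbf k=(k_1,\ldots,k_L)$. Call $\mathbf k\in\{0,\ldots,N\}^L$ \emph{balanced} if all these forms take the values in~\eqref{eq:moments}. Let $X(\mathbf k)$ count the ordered perfect matchings with totals $\mathbf k$. The number we want is
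\begin{equation}\label{eq:PM}
 \frac1{N!}\sum_{\mathbf k\text{ balanced}}X(\mathbf k).
\end{equation}

For balanced $\mathbf k$, form the following program. For each variable $l$, include a guess with total $k_l$ and a bit test. Include each equation of the system with its right-hand side doubled. For each coordinate, include a permutation test on its $J$ binary digits, followed by its equation. The length is $\rho=\sigma^{O(1)}$.

The states that pass all bit tests and equations correspond bijectively to the sequences of $N$ solutions with totals $\mathbf k$: the $i$th entries of the guessed vectors are twice the $i$th solution. Since $\mathbf k$ is balanced, Lemma~\ref{lem:weights}(b) applies to these states. For $p>8N^2\rho$, the value of the program is therefore
\[
 X(\mathbf k)\,\eta^d\prod_{l=1}^Lw_{k_l}\quad\text{in }\F_p.
\]
The element $\eta$ is explicit and nonzero. The program consisting of one guess and its bit test has value $\binom Nkw_k$, so we can also compute every $w_k$. If none of them is zero, we obtain~\eqref{eq:PM} modulo $p$. Otherwise we discard $p$. A discarded prime divides $W_0\cdots W_N$, so only $N^{O(1)}$ primes are discarded.

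There are at most $N^{dN}$ perfect matchings. Hence primes of size $(N\sigma)^{O(1)}$ suffice for integer recovery. For each prime we evaluate at most $(N+1)^L+N+1$ programs. By Proposition~\ref{prop:program}, each takes time $p^{O(J\rho^3)}$. The total is $2^{\sigma^{O(1)}}$.
\end{proof}

\begin{corollary}\label{cor:hard}
The Ehrhart series of $\B_n$ is computable in time $2^{(\log n)^{O(1)}}$ if and only if every function in $\#\EXP$ is computable in deterministic exponential time. Either condition implies $\EXP=\NEXP$.
\end{corollary}
\begin{proof}
The queries in Theorem~\ref{thm:hard} have exponential size. A quasi-polynomial algorithm for the series answers them in exponential time. Conversely, $H_n(r)$ with binary arguments belongs to $\#\EXP$. An exponential algorithm for it gives all values with $r\leq n^2$ in time $2^{(\log n)^{O(1)}}$. Finally, counting accepting paths decides whether one exists.
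\end{proof}

\begin{remark}
Unless $\EXP=\NEXP$, the modular computation of~\cite{JXZZ} cannot be replaced by one whose running time is polynomial in $n$, $m$, and $p$. That computation uses primes $p>2n$ with $p\equiv1\pmod m$. Linnik's theorem, applied to the moduli $m\ell$ with $\ell>2n$ prime, supplies enough such primes of polynomial size for integer recovery.
\end{remark}

\subsection{Single-exponential time in polynomial space}

\begin{theorem}\label{thm:alg}
Nonnegative integer matrices with at most $n$ rows, at most $n$ columns, and prescribed margins at most $B$, where $B\geq2$, can be counted in time $2^{O(n)}(\log B)^{O(1)}$ and space $(n\log B)^{O(1)}$. In particular, the Ehrhart series of $\B_n$ can be computed in time $2^{O(n)}$ and space $n^{O(1)}$.
\end{theorem}

We start from the residue formula of Baldoni-Silva and Vergne~\cite[Section~2, Formula~2]{BDV}. Delete the lines with margin $0$. Suppose that $n_1$ rows and $n_2$ columns remain, with equal total sums, and put $k=n_1+n_2-1$. Let $\alpha_1,\ldots,\alpha_k$ be the row sums followed by the negatives of the first $n_2-1$ column sums. Call $w\in\mathfrak S_k$ \emph{special} if, for each $i<k$, we have $w(i)>w(i+1)$ exactly when $\alpha_{w(1)}+\cdots+\alpha_{w(i)}<0$. In the chamber containing $\alpha+\varepsilon\one$ for small $\varepsilon>0$, the formula gives the count as
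\begin{equation}\label{eq:BV}
 \sum_{w\text{ special}}(-1)^{\operatorname{des}(w)}
 \Res_{z_{w(1)}=0}\cdots\Res_{z_{w(k)}=0}
 \frac{\prod_{i=1}^k\phi_i(z_i)/z_i}{\prod_{i\leq n_1<j\leq k}(z_i-z_j)}.
\end{equation}
Here $\phi_i(z)=(1+z)^{\alpha_i+n_2-1}$ for $i\leq n_1$, and $\phi_i(z)=z(1+z)^{\alpha_i-1}$ otherwise. We evaluate this sum by halving $w$ recursively, as Gurevich and Shelah~\cite{GS} did for Hamiltonian paths.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put $L=n^2$. Each iterated residue in~\eqref{eq:BV} is a constant term of $\prod\phi_i(z_i)/\prod(z_i-z_j)$. Each denominator factor is expanded as $\pm u^{-1}(1-v/u)^{-1}$, where the variable $u$ precedes $v$ in $w$. Cut $w$ at any position, and consider the total degree in the variables after the cut. The $\phi_i$ contribute at least $0$, and the factors $u^{-1}$ contribute at least $-L$. Hence the geometric series that cross the cut are needed only up to total degree $L$.

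Consider a segment of $w$ with $\sigma\geq2$ entries. Let $A$ be the set of its first $\lceil\sigma/2\rceil$ entries and $A'$ the set of the others. Up to a signed monomial, the factors joining $A$ to $A'$ form two Cauchy products. One joins the rows of $A$ to the columns of $A'$, and the other joins the columns of $A$ to the rows of $A'$. By the preceding paragraph, each can be replaced by its truncation
\[
 \sum_{|\lambda|=|\mu|\leq L}M_{\lambda\mu}\,m_\lambda(u^{-1})\,m_\mu(v),
 \qquad M_{\lambda\mu}=[v^\mu]h_\lambda(v),
\]
where $m_\lambda$ is the monomial symmetric polynomial and $h_\lambda=\prod_ih_{\lambda_i}$. We make this replacement at every node of the halving recursion.

At most $\binom{L+\sigma^2}{\sigma}/\sigma!\leq(7n/\sigma)^{2\sigma}$ partitions have size at most $L$ and at most $\sigma$ parts. To see this, add a staircase to make the parts distinct, and use $\sigma\leq2n$. In $b$ variables, Ryser's formula gives
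\[
 \operatorname{aut}(\mu)\,m_\mu(v)=\sum_{I\subseteq\{1,\ldots,b\}}(-1)^{b-\#I}\prod_{i=1}^b\sum_{j\in I}v_i^{\mu_j},
\]
where $\operatorname{aut}(\mu)$ is the order of the stabilizer of $\mu\in\N^b$. The factor joining $A$ to $A'$ is thus a linear combination of at most $2^\sigma(7n/\sigma)^{8\sigma}$ products of one-variable Laurent polynomials.

Each $M_{\lambda\mu}$ can be computed when needed, in time $2^{O(n)}$ and polynomial space. Indeed, finite differences give the following case of the coefficient formula in~\cite{KP}:
\[
 M_{\lambda\mu}\prod_i\mu_i!=\sum_{c\in\N^b,\ |c|\leq L}h_\lambda(c)\prod_i(-1)^{\mu_i-c_i}\binom{\mu_i}{c_i}.
\]
Since $h_\lambda$ is symmetric, we need only list the $2^{O(n)}$ sorted vectors $c$. The total weight of the rearrangements of $c$ is a $b\times b$ permanent divided by $\operatorname{aut}(c)$, which we evaluate by Ryser's formula.

A recursive call receives the set of entries of a segment, its first and last entries, the sum of the $\alpha_i$ preceding it, and a one-variable factor for each entry. It returns the signed sum of the constant terms over all orderings of the segment that satisfy the descent conditions. For one entry, it reads off a coefficient. Otherwise it loops over the splits $(A,A')$, over the two entries at the junction that satisfy its descent condition, and over the products in the joining factor. For each choice, the variables and conditions of the two halves are independent. It therefore multiplies the results of two recursive calls, and adds the product with the appropriate coefficient and sign.

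A call of size $\sigma$ makes $2^{O(\sigma\log(7n/\sigma))}$ direct calls. At depth $j$, the size is $k/2^j$ up to rounding. Since $\sum_j(j+1)2^{-j}$ converges, there are $2^{O(n)}$ calls in all. The depth is $O(\log n)$. Each stored factor is some $\phi_i$ times a Laurent polynomial of degree $O(n^2\log n)$, so only that many Taylor coefficients of $\phi_i$ are needed. All numbers have $(n\log B)^{O(1)}$ bits. This proves both bounds. For the Ehrhart series, compute $H_n(r)$ for $r\leq n^2$.
\end{proof}

\section{Application to the World Cup problem}\label{sec:wc}

Let $D_n(r)$ count the matrices with zero diagonal among those counted by $H_n(r)$. For $n\geq2$, this is the Ehrhart polynomial of $\mathcal W_n$, and $D_n(r)>0$.

\begin{lemma}\label{lem:wc}
For $n\geq2$ and every prime $p>r+1$,
\[
 D_{n+np}(r+1+rp)\equiv(-1)^nD_n(r+1)\,H_n(r)^3\pmod p.
\]
\end{lemma}
\begin{proof}
Take $n$ single indices and $n$ groups of $p$ indices. Rotate each group in the rows and columns simultaneously. The fixed matrices are described as in Lemma~\ref{lem:rect}, except that $X_{00}$ has zero diagonal and the $n$ diagonal $p\times p$ blocks are circulants with zero diagonal. The generating function of these circulants by line sum is
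\[
 (1-z)^{-(p-1)}\equiv\frac{1-z}{1-z^p}\pmod p.
\]
We may therefore give the $i$th such block the line sum $\varepsilon_i+p(X_{11})_{ii}$, with $\varepsilon_i\in\{0,1\}$, and the weight $(-1)^{\varepsilon_i}$.

The row sums of $X_{01}$ are at most $r$. Its $i$th column sum is congruent to $r+1-\varepsilon_i$, hence at least this number. Thus every $\varepsilon_i$ is $1$, and $X_{01}$ has all line sums $r$. The same holds for $X_{10}$. It follows that $X_{11}$ has line sums $r$ and $X_{00}$ has line sums $r+1$.
\end{proof}

\begin{theorem}\label{thm:wc}
Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard} hold with $D_n$ and $\mathcal W_n$ in place of $H_n$ and $\B_n$. The Ehrhart series of $\mathcal W_n$ can be computed in time $2^{O(n)}$ and space $n^{O(1)}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:wc} and the Chinese remainder theorem, an oracle for $D$ gives $H_n(r)$ in time polynomial in $n$ and $r$. Also, $D_n(r)$ with binary arguments belongs to $\#\EXP$. This proves the first statement. For $r\geq1$, inclusion--exclusion on the positive diagonal entries gives $D_n(r)=\sum_k(-1)^k\binom nkM_k$. Here $M_k$ counts the tables whose first $k$ rows and first $k$ columns have sum $r-1$ and whose other lines have sum $r$. Theorem~\ref{thm:alg} computes each $M_k$.
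\end{proof}

\section{Concluding remarks}\label{sec:end}

For both families, the time $2^{\Theta(n\log n)}$ of~\cite{JXZZ} can be lowered to $2^{O(n)}$ within polynomial space. It cannot be lowered to a polynomial, or even a quasi-polynomial, unless $\EXP=\NEXP$. The constant in our exponent is large, and we do not claim a practical gain at the orders computed in~\cite{JXZZ}.

Three questions remain open. First, we do not know whether time $2^{o(n)}$ is possible. Second, our queries have size $2^{(\log N)^{O(1)}}$ even for circuits of size polylogarithmic in $N$. The proof therefore does not give completeness for the unary counting class $\#\mathsf P_1$ under polynomial reductions. A version of Proposition~\ref{prop:reset} with boundedly many digits would be a first step. Third, the reduction uses the line sum $r$ in an essential way, so it gives no lower bound for computing only the volume of $\B_n$.

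\end{document}
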